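\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dt}{\,\mathrm{d}t}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[One-sided Davis inequality]{An elementary proof of the one-sided Davis inequality for biparameter filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rzeszut showed that $\E Mf\lesssim \E Sf$, where $Mf$ and $Sf$ are the maximal and square functions of a martingale with respect to a two-parameter (F4) filtration. We give a short proof, with constant $36$, in which the only martingale inequality used is Doob's inequality in $L_2$. It rests on an explicit formula for a Davis--Garsia type decomposition and works in any number of parameters.
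\end{abstract}

\maketitle

\section{Introduction}

We begin with the notation and with what is known; the book \cite{weisz} is a general reference. Let $(\F_n)$ be a filtration indexed by $\N^k$, where $\N=\{0,1,\ldots\}$ and $k\in\{1,2\}$. Indices are ordered coordinatewise, and $n-1$ is obtained by subtracting $1$ from every coordinate of $n$. We write $\E_n=\E(\cdot\mid\F_n)$ and agree that \emph{a conditional expectation with an index equal to $-1$ is the zero operator}. For $k=1$ we put $\Delta_n=\E_n-\E_{n-1}$.

For $k=2$, let $\E^{(1)}_i$ and $\E^{(2)}_j$ be the conditional expectations with respect to $\F_{i,\infty}=\bigvee_j\F_{i,j}$ and $\F_{\infty,j}=\bigvee_i\F_{i,j}$. We always assume the condition (F4) of Cairoli and Walsh \cite{cw}: these two $\sigma$-algebras are conditionally independent given $\F_{i,j}$, or equivalently
\begin{equation}\label{eq:F4}
\E^{(1)}_i\E^{(2)}_j=\E^{(2)}_j\E^{(1)}_i=\E_{i,j}.
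\end{equation}
The difference operators are then
\[
\Delta^{(1)}_i=\E^{(1)}_i-\E^{(1)}_{i-1},\qquad
\Delta^{(2)}_j=\E^{(2)}_j-\E^{(2)}_{j-1},\qquad
\Delta_{i,j}=\Delta^{(1)}_i\Delta^{(2)}_j.
\]
For a martingale $f=(f_n)$ we write $\Delta_nf=\Delta_nf_n$ and
\[
Mf=\sup_n|f_n|,\qquad Sf=\Big(\sum_n|\Delta_nf|^2\Big)^{\frac12}.
\]
A function $f\in L_1$ is identified with the martingale $(\E_nf)$. The maximal operators of the filtrations $(\F_{i,\infty})_i$ and $(\F_{\infty,j})_j$ are denoted by $M^{(1)}$ and $M^{(2)}$.

For one parameter, $\E Mf\simeq\E Sf$ is due to Davis \cite{davis}. For two parameters, the equivalence is known when the filtration is regular, and for any (F4) filtration $\E Mf$ is dominated by the $L_1$ norm of the \emph{conditional} square function, by a theorem of Brossard \cite{brossard} (see also \cite{weisz}). The inequality
\begin{equation}\label{eq:goal}
\E Mf\lesssim\E Sf
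\end{equation}
without regularity is due to Rzeszut. In \cite{rz1} he proved it for canonical product filtrations and sketched an extension to a universal model of discrete (F4) filtrations. That proof uses decoupling, an earlier decomposition theorem for independent variables, and a Lagrange multiplier argument. In \cite{rz2} he treated all (F4) filtrations, using convexification, duality of conditional $L_q(\ell_p)$ spaces and an iterated Burkholder--Rosenthal inequality. Both proofs establish the existence of a decomposition of $f$ into four summands and then invoke Brossard's theorem.

We are going to prove \eqref{eq:goal} for all (F4) filtrations without any of these tools, Brossard's theorem included. With $w=(Sf)^{1/2}$, we factor $\Delta_nf=a_n\E_nw$, so that both $w$ and $(a_n)$ are square integrable. The four summands appear when we expand
\[
\E_{i,j}w=\big(\E^{(1)}_{i-1}+\Delta^{(1)}_i\big)\big(\E^{(2)}_{j-1}+\Delta^{(2)}_j\big)w.
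\]
One of them is estimated by the Cauchy--Schwarz inequality, and the other three by a single lemma.

Several ingredients have precedents. The four types of summands, and the triangle inequality in one parameter for the mixed ones, come from \cite{rz1,rz2}. Conditional expectations of powers of a square function also occur there, inside the duality arguments. Dividing martingale differences by the root of a square function is a device found in Garsia's book \cite{garsia}, and it underlies the one-parameter noncommutative Davis decompositions of \cite{hjp,rwx}. Lemma \ref{lem:main} is, up to the constant, a consequence of Brossard's theorem. Our direct proof of it is a continuous version of the level set argument behind atomic decompositions, as in \cite{weisz}.

\section{Three standard facts}\label{sec:facts}

The following hold for $k=1$ and, by \eqref{eq:F4}, for $k=2$.

\begin{enumerate}
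\item[(a)] On $L_2$, the $\Delta_n$ are orthogonal projections with mutually orthogonal ranges. On $L_1$, we have $\E_m\Delta_n=\Delta_n$ if $n\leq m$, and $\E_m\Delta_n=0$ otherwise.
\item[(b)] If $v$ is a Borel function of $\E_{n-1}w$ and $v,a\in L_2$, then $\Delta_n(va)=v\Delta_na$. Indeed, $v$ is measurable with respect to every $\sigma$-algebra occurring in $\Delta_n$. (If $n$ has a zero coordinate, $v$ is constant.)
\item[(c)] $\|Mg\|_2\leq2^k\|g\|_2$. For $k=1$ this is Doob's inequality. For $k=2$ apply it twice, using $Mg\leq M^{(1)}M^{(2)}g$, as in \cite{cairoli}.
\end{enumerate}

\section{Main lemma}

\begin{lem}\label{lem:main}
Let the filtration have $k$ parameters, let $w\in L_2$ be real valued, and let $(a_n)$ be a finite family in $L_2$. Then $h=\sum_n\Delta_n(a_n\E_{n-1}w)$ satisfies
\[
\E Mh\leq4^k\|w\|_2\Big(\sum_n\|a_n\|_2^2\Big)^{\frac12}.
\]
\end{lem}

\begin{proof}
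For $t>0$, let $\varphi_t(x)=1/x$ if $x^2>t$ and $\varphi_t(x)=0$ otherwise. Then
\begin{equation}\label{eq:phi}
\int_0^\infty\varphi_t(x)\dt=x,\qquad\int_0^\infty\varphi_t(x)^2\dt\leq1.
\end{equation}
Put $v_n=\E_{n-1}w$ and $g_t=\sum_n\varphi_t(v_n)\Delta_na_n$. By (b), the $n$-th term of $g_t$ lies in the range of $\Delta_n$, and $h=\sum_nv_n\Delta_na_n$. Hence (a) and \eqref{eq:phi} give
\[
\E_mg_t=\sum_{n\leq m}\varphi_t(v_n)\Delta_na_n,\qquad
\E_mh=\sum_{n\leq m}v_n\Delta_na_n=\int_0^\infty\E_mg_t\dt.
\]
Since $|v_n|\leq Mw$, the integrand vanishes for $t\geq(Mw)^2$. Therefore, pointwise,
\begin{equation}\label{eq:pointwise}
Mh\leq\int_0^{(Mw)^2}Mg_t\dt\leq Mw\cdot\Big(\int_0^\infty(Mg_t)^2\dt\Big)^{\frac12}.
\end{equation}
By (c), orthogonality and \eqref{eq:phi},
\[
\E\int_0^\infty(Mg_t)^2\dt\leq4^k\sum_n\E\int_0^\infty\varphi_t(v_n)^2|\Delta_na_n|^2\dt\leq4^k\sum_n\|a_n\|_2^2.
\]
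Now take expectations in \eqref{eq:pointwise}, and use the Cauchy--Schwarz inequality together with $\|Mw\|_2\leq2^k\|w\|_2$.
\end{proof}

\section{An explicit decomposition and the Davis inequality}

\begin{lem}\label{lem:factor}
Let $(X_n)$ be a finite adapted family in $L_1$ and let $\varepsilon>0$. Put
\[
\sigma=\Big(\sum_n|X_n|^2\Big)^{\frac12},\qquad w=(\sigma+\varepsilon)^{\frac12},\qquad a_n=\frac{X_n}{\E_nw}.
\]
Then $\sum_n\|a_n\|_2^2\leq\|w\|_2^2=\E\sigma+\varepsilon$.
\end{lem}

\begin{proof}
Jensen's inequality gives $(\E_nw)^{-2}\leq\E_n(w^{-2})$. As $X_n$ is $\F_n$-measurable,
\[
\sum_n\E|a_n|^2\leq\sum_n\E\big(|X_n|^2w^{-2}\big)=\E\frac{\sigma^2}{\sigma+\varepsilon}\leq\E\sigma.\qedhere
\]
\end{proof}

For $k=2$, expanding $\E_{i,j}w$ as in the introduction gives $X_{i,j}=a_{i,j}\E_{i,j}w=\alpha_{i,j}+\beta_{i,j}+\gamma_{i,j}+\delta_{i,j}$, where
\begin{equation}\label{eq:split}
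\begin{aligned}
\alpha_{i,j}&=a_{i,j}\,\Delta_{i,j}w,&\qquad\beta_{i,j}&=a_{i,j}\,\E_{i-1,j-1}w,\\
\gamma_{i,j}&=a_{i,j}\,\E^{(2)}_{j-1}\Delta^{(1)}_iw,&\qquad\delta_{i,j}&=a_{i,j}\,\E^{(1)}_{i-1}\Delta^{(2)}_jw.
\end{aligned}
\end{equation}
This is all that the main result requires.

\begin{thm}\label{thm:main}
Every martingale $f$ with respect to a two-parameter filtration with the property \textup{(F4)} satisfies
\[
\E Mf\leq36\,\E Sf.
\]
\end{thm}

\begin{proof}
We have $Mf_{N,N}\uparrow Mf$ and $Sf_{N,N}\leq Sf$, so we may assume $f=f_{N,N}\in L_1$. All sums below run over $0\leq i,j\leq N$. Apply Lemma \ref{lem:factor} to $X_n=\Delta_nf$. Since $f=\sum_n\Delta_nX_n$, we get $f=A+B+C+D$ with
\[
A=\sum_n\Delta_n\alpha_n,\quad B=\sum_n\Delta_n\beta_n,\quad C=\sum_n\Delta_n\gamma_n,\quad D=\sum_n\Delta_n\delta_n.
\]
By (a), $\E M\Delta_n\alpha_n=\|\Delta_n\alpha_n\|_1\leq4\|\alpha_n\|_1$. Cauchy--Schwarz and Bessel's inequality then yield
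\[
\E MA\leq4\sum_n\|a_n\|_2\|\Delta_nw\|_2\leq4\|w\|_2^2.
\]
Lemma \ref{lem:main} with $k=2$ gives $\E MB\leq16\|w\|_2^2$.

Next, write $C=\sum_i\Delta^{(1)}_iC_i$, where
\[
C_i=\sum_j\Delta^{(2)}_j\Big(a_{i,j}\,\E^{(2)}_{j-1}\Delta^{(1)}_iw\Big).
\]
By \eqref{eq:F4},
\begin{equation}\label{eq:drop}
M\Delta^{(1)}_iC_i=\sup_j\big|\Delta^{(1)}_i\E^{(2)}_jC_i\big|\leq\big(\E^{(1)}_i+\E^{(1)}_{i-1}\big)M^{(2)}C_i.
\end{equation}
For each $i$, we use Lemma \ref{lem:main} with $k=1$, the filtration $(\F_{\infty,j})_j$, and $\Delta^{(1)}_iw$ in place of $w$. Followed by Cauchy--Schwarz and Bessel's inequality, this gives
\[
\E MC\leq2\sum_i\E M^{(2)}C_i\leq8\sum_i\big\|\Delta^{(1)}_iw\big\|_2\Big(\sum_j\|a_{i,j}\|_2^2\Big)^{\frac12}\leq8\|w\|_2^2.
\]
Exchanging the two parameters, $\E MD\leq8\|w\|_2^2$. Altogether,
\[
\E Mf\leq(4+16+8+8)\|w\|_2^2=36(\E Sf+\varepsilon),
\]
and we let $\varepsilon\to0$.
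\end{proof}

\section{Further remarks}

The proof of Theorem \ref{thm:main} is complete, and we only add two by-products. The first is that \eqref{eq:split} realizes the two-parameter Davis--Garsia decomposition of adapted sequences whose existence is proved in \cite{rz1,rz2}.

\begin{cor}
In the setting of Lemma \ref{lem:factor} with $k=2$, the sequences \eqref{eq:split} are adapted and
\begin{multline*}
\E\sum_{i,j}|\alpha_{i,j}|+\E\Big(\sum_{i,j}\E_{i-1,j-1}|\beta_{i,j}|^2\Big)^{\frac12}
+\E\sum_i\Big(\sum_j\E^{(2)}_{j-1}|\gamma_{i,j}|^2\Big)^{\frac12}\\
+\E\sum_j\Big(\sum_i\E^{(1)}_{i-1}|\delta_{i,j}|^2\Big)^{\frac12}\leq9(\E\sigma+\varepsilon).
\end{multline*}
\end{cor}

\begin{proof}
Every factor in \eqref{eq:split} is $\F_{i,j}$-measurable. We have
\[
\E_{n-1}|\beta_n|^2\leq(Mw)^2\,\E_{n-1}|a_n|^2,\qquad
\E^{(2)}_{j-1}|\gamma_{i,j}|^2\leq\big(M^{(2)}\Delta^{(1)}_iw\big)^2\,\E^{(2)}_{j-1}|a_{i,j}|^2,
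\]
and symmetrically for $\delta$. By Cauchy--Schwarz, (c) and Bessel's inequality, the four terms are at most $1$, $4$, $2$ and $2$ times $\|w\|_2^2$.
\end{proof}

The second is that the number of parameters does not matter. Call a filtration indexed by $\N^d$ \emph{commuting} if $\E_n=\E^{(1)}_{n_1}\cdots\E^{(d)}_{n_d}$, where the factors are the conditional expectations of $d$ one-parameter filtrations and commute with each other. Put $\Delta_n=\Delta^{(1)}_{n_1}\cdots\Delta^{(d)}_{n_d}$.

\begin{thm}
Martingales with respect to a commuting filtration indexed by $\N^d$ satisfy $\E Mf\leq6^d\,\E Sf$.
\end{thm}

\begin{proof}
The facts of Section \ref{sec:facts}, and with them Lemma \ref{lem:main}, hold for $k$ commuting filtrations with the same proofs. For $k=0$ we read $\E_{n-1}$ and $\Delta_n$ as the identity and $Mh$ as $|h|$, so that the lemma is the Cauchy--Schwarz inequality. Reduce to $f=f_{N,\ldots,N}$ and take $w$ and $a_n$ from Lemma \ref{lem:factor} as before.

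Let a superscript $I\subseteq\{1,\ldots,d\}$ indicate that an operator involves only the parameters in $I$, and let $J$ be the complement of $I$. Expanding $\E_n=\prod_r\big(\E^{(r)}_{n_r-1}+\Delta^{(r)}_{n_r}\big)$, we obtain
\[
f=\sum_I\sum_{p\in\N^I}\Delta^I_ph_{I,p},\qquad
h_{I,p}=\sum_{q\in\N^J}\Delta^J_q\Big(a_{p,q}\,\E^J_{q-1}\Delta^I_pw\Big).
\]
As in \eqref{eq:drop}, $\E M\Delta^I_ph_{I,p}\leq2^{|I|}\E M^Jh_{I,p}$. Lemma \ref{lem:main} with $k=|J|$ gives
\[
\E Mf\leq\sum_I2^{|I|}4^{|J|}\sum_p\big\|\Delta^I_pw\big\|_2\Big(\sum_q\|a_{p,q}\|_2^2\Big)^{\frac12}\leq6^d\|w\|_2^2,
\]
and we let $\varepsilon\to0$.
\end{proof}

We make no claim about the reverse inequality $\E Sf\lesssim\E Mf$, which is left open in \cite{rz1,rz2}.

\end{document}
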